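# Multiple shocks in the totally asymmetric exclusion process: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Fontes and Vares described the totally asymmetric simple exclusion process at a point where $n$ shocks of the Burgers equation meet. They found the limits of the microscopic shock positions, of the density field and of the local distribution. We give a short, self-contained proof of these results. The height function of the process is the maximum of $n+1$ equilibrium height functions, so the microscopic shocks are given exactly by a min–max formula. The same formula solves the Burgers dynamics, and no collision of microscopic shocks has to be estimated. The only estimate needed concerns the equilibrium process, and we prove it here.

## §1. Introduction and results.

In the totally asymmetric simple exclusion process on $\mathbb Z$, each particle jumps one step to the right at rate one, provided the target site is empty. On the Euler scale the density solves the Burgers equation
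$$
\partial_t\rho+\partial_r\big(\rho(1-\rho)\big)=0. \tag{1.1}
$$
Near a continuity point of the entropy solution, the process is asymptotically distributed as the Bernoulli product measure $\nu_\rho$ with the local density; see Andjel and Vares (1987) and Rezakhanlou (1991).

At a shock one sees a mixture instead. For a single shock this was proved in special cases by Andjel, Bramson and Liggett (1988) and De Masi et al. (1989), and in general by Ferrari and Fontes (1994b). Ferrari, Fontes and Vares (2000), cited below as [FFV], treated a point where several shocks meet. Our purpose is to give a simpler proof of their theorems.

Fix densities $0\le\rho_0<\dots<\rho_n\le1$ and points $-\infty=c_0<c_1<\dots<c_n<c_{n+1}=\infty$. Assume that all the shocks meet at one point $(r^*,t^*)$ with $t^*>0$:
$$
r^*=c_k+(1-\rho_{k-1}-\rho_k)\,t^*,\qquad k=1,\dots,n. \tag{1.2}
$$
Let $\eta_t$ be the process started from the product measure $\mu^\varepsilon$ with density $\rho_k$ at the sites $x$ with $c_k\le\varepsilon x<c_{k+1}$. Write $[\,\cdot\,]$ for the integer part, $\theta_x\eta=\eta(x+\cdot)$, and
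$$
\tau_\varepsilon=t^*\varepsilon^{-1},\qquad x_\varepsilon=r^*\varepsilon^{-1},\qquad d_k=\rho_k-\rho_{k-1},\qquad \chi_k=\rho_k(1-\rho_k).
$$

**Definition of $\psi$.** Given $w\in\mathbb R^n$, take $T>0$ so large that the points $b_k=w_k-(1-\rho_{k-1}-\rho_k)T$ increase strictly with $k$. Solve (1.1) from the step profile with values $\rho_0,\dots,\rho_n$ and jumps at $b_1,\dots,b_n$. A front between densities $\rho_i$ and $\rho_j$ moves with velocity $1-\rho_i-\rho_j$, and fronts that meet stay together. Then $\psi_k(w)$ is the position at time $T$ of the front started at $b_k$.

Let $\mathcal X_1,\dots,\mathcal X_n$ be independent centered Gaussian variables with variances
$$
D_k=\frac{\chi_{k-1}+\chi_k}{d_k}\,t^*.
$$
Put $(\mathcal Y_1,\dots,\mathcal Y_n)=\psi(\mathcal X_1,\dots,\mathcal X_n)$, $\mathcal Y_0=-\infty$ and $\mathcal Y_{n+1}=\infty$.

**Theorem 1.1** ([FFV]). *Let $a\in\mathbb R$, with $a\neq0$ if $(n,\rho_0,\rho_1)=(1,0,1)$. As $\varepsilon\to0$, the law of $\theta_{[x_\varepsilon+a\varepsilon^{-1/2}]}\eta_{\tau_\varepsilon}$ converges weakly to*
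$$
\sum_{k=0}^n P(\mathcal Y_k\le a<\mathcal Y_{k+1})\,\nu_{\rho_k}.
$$

The excluded case is not mentioned in [FFV], but the statement is false there: no particle ever moves, and at $a=0$ one sees a step configuration.

For the density field, fix a local function $f$ and define the random measures
$$
\Lambda_\varepsilon=\varepsilon^{1/2}\sum_{x\in\mathbb Z}f(\theta_{x+[x_\varepsilon]}\eta_{\tau_\varepsilon})\,\delta_{\varepsilon^{1/2}x},\qquad
\Lambda(da)=\sum_{k=0}^n\nu_{\rho_k}(f)\,\mathbf 1\{\mathcal Y_k\le a<\mathcal Y_{k+1}\}\,da .
$$
As in [FFV], measures are tested against continuous functions with compact support.

**Theorem 1.2** ([FFV]). *As $\varepsilon\to0$, $\Lambda_\varepsilon$ converges in law to $\Lambda$.*

The third result of [FFV], the limit law of their coalescing second class particles, is Corollary 2.5 below.

The proof in [FFV], the only one we know, starts from the one-shock fluctuation theorem of Ferrari and Fontes (1994b). It stops the system shortly before $\tau_\varepsilon$ and discretizes the shock positions. It then carries the shocks through their collisions by trapping them between auxiliary second class particles, which obey the law of large numbers of Ferrari (1992).

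We use none of these steps. For $0\le i<j\le n$ and $w\in\mathbb R^n$ let
$$
\bar w_{ij}=\frac1{\rho_j-\rho_i}\sum_{l=i+1}^{j}d_l\,w_l .
$$
We shall see that
$$
\psi_k(w)=\min_{j\ge k}\ \max_{i<k}\ \bar w_{ij}. \tag{1.3}
$$
The microscopic shocks are given by the same formula, with $\bar w_{ij}$ replaced by the site where the equilibrium heights of densities $\rho_i$ and $\rho_j$ cross. To first order, these sites are linear functions of the initial configuration. The classical central limit theorem then finishes the proof. The only result about the process that we quote is the invariance of $\nu_\rho$.

Most of the ingredients have appeared before.

- That the dynamics commutes with maxima of heights is the basis of the variational coupling of Seppäläinen (1999). Seppäläinen (2002) and Rezakhanlou (2002) used that coupling for diffusive height fluctuations.
- The closest work is that of P. L. Ferrari and Nejjar (2023), who locate the second class particle of a single shock by comparing two heights. See also Zhang (2024) for the height at one Bernoulli shock, and Ferrari and Nejjar (2019) for two merging shocks with deterministic data.
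- Lemma 2.4 is due to Ferrari and Fontes (1994a). We prove it through the variance identity found there and in Balázs and Seppäläinen (2007), followed by a comparison with a nearby density in the spirit of Ferrari (2018) and Balázs and Seppäläinen (2010).
- The right side of (1.3) is weighted isotonic regression (Barlow et al. (1972)). Its connection with sticky particles is known; see Natile and Savaré (2009).
- The deduction of Theorem 1.1 from Theorem 1.2 is that of [FFV].

What we add is the exact min–max description of the $n$ microscopic shocks, and the proof that results from it.

## §2. Heights and second class particles.

Place independent rate one Poisson processes of arrows on the bonds $(x,x+1)$. At an arrow, a particle at $x$ jumps to $x+1$ if that site is empty. All configurations evolve with the same arrows. Up to any given time, the bonds without arrows cut $\mathbb Z$ into finite boxes. Hence a relation preserved by each single arrow is preserved by the dynamics.

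In particular, ordered configurations stay ordered. The sites where they differ are called discrepancies, or second class particles. These move by nearest neighbor jumps and keep their order.

Let $(U_x)_{x\in\mathbb Z}$ be independent uniform variables on $[0,1]$, independent of the arrows, and put $\sigma^\rho(x)=\mathbf 1\{U_x<\rho\}$. Then $\sigma^\rho_t$ has law $\nu_\rho$ for every $t$ (Liggett (1985), Chapter VIII).

A *height* of a configuration $\sigma$ is a function $h:\mathbb Z\to\mathbb Z$ with $h(x)-h(x-1)=\sigma(x)$. Let $h_t(x)$ be $h(x)$ minus the number of jumps from $x$ to $x+1$ up to time $t$. Then $h_t$ is a height of $\sigma_t$. Checking the four values of $(\sigma(x),\sigma(x+1))$ shows that an arrow at $(x,x+1)$ replaces $h(x)$ by
$$
\max\{h(x-1),\ h(x+1)-1\}.
$$
The maximum of two heights is a height. So, for all heights $h,g$ and integers $c$,
$$
(h\vee g)_t=h_t\vee g_t,\qquad (h+c)_t=h_t+c,\qquad h\le g\ \Rightarrow\ h_t\le g_t. \tag{2.1}
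$$

Write $\sigma^k=\sigma^{\rho_k}$ and $m_k=\lceil c_k/\varepsilon\rceil-1$, with $m_0=-\infty$ and $m_{n+1}=\infty$. We realize $\mu^\varepsilon$ by setting $\eta_0(x)=\sigma^k(x)$ for $m_k<x\le m_{k+1}$. Let $h^k$ be the height of $\sigma^k$, normalized by
$$
h^0(0)=0,\qquad h^k(m_k)=h^{k-1}(m_k),\quad k=1,\dots,n.
$$
For $i<j$ we have $\sigma^i_t\le\sigma^j_t$, so $h^j_t-h^i_t$ is nondecreasing. Almost surely it tends to $\pm\infty$ at $\pm\infty$, because this holds at time $0$ and heights do not change at bonds without arrows.

**Definition of the microscopic shocks.** For $0\le i<j\le n$ and $1\le k\le n$, let
$$
Z^{ij}_t=\min\{x:\ h^j_t(x)>h^i_t(x)\},\qquad Y^k_t=\min_{j\ge k}\ \max_{i<k}\ Z^{ij}_t. \tag{2.2}
$$
Put $Y^0_t=-\infty$ and $Y^{n+1}_t=\infty$. The rescaled positions are
$$
\hat Z^{ij}=\varepsilon^{1/2}(Z^{ij}_{\tau_\varepsilon}-[x_\varepsilon]),\qquad \hat Y^{k}=\varepsilon^{1/2}(Y^{k}_{\tau_\varepsilon}-[x_\varepsilon]).
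$$

**Theorem 2.1.** *As $\varepsilon\to0$, $(\hat Z^{ij})_{i<j}$ converges in law to $(\bar{\mathcal X}_{ij})_{i<j}$, and $(\hat Y^k)_k$ converges in law to $(\mathcal Y_k)_k$.*

We need three lemmas. The first two are deterministic.

**Lemma 2.2.** *The function $H=\max_k h^k$ is a height of $\eta_0$ and equals $h^k$ on $[m_k,m_{k+1}]$. For every $t$ we have $Y^1_t\le\dots\le Y^n_t$ and*
$$
\eta_t(x)=\sigma^k_t(x)\qquad\text{for } Y^k_t\le x<Y^{k+1}_t .
$$

**Proof.** Each $h^l-h^{l-1}$ is nondecreasing and vanishes at $m_l$. This gives the first assertion. By (2.1), $H_t=\max_k h^k_t$.

Let $K_t(x)$ be the smallest index that attains this maximum at $x$. By (2.2), $Y^k_t\le x$ if and only if some $j\ge k$ has $h^j_t(x)>h^i_t(x)$ for all $i<k$. That is,
$$
Y^k_t\le x\iff K_t(x)\ge k.
$$
So the $Y^k_t$ are ordered, and $Y^k_t\le x<Y^{k+1}_t$ means $K_t(x)=k$.

In that case $k$ also attains the maximum at $x-1$. For $j>k$ this follows from the monotonicity of $h^j_t-h^k_t$. For $i<k$ it follows from
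$$
h^i_t(x-1)\le h^i_t(x)\le h^k_t(x)-1\le h^k_t(x-1).
$$
Hence $\eta_t(x)=H_t(x)-H_t(x-1)=\sigma^k_t(x)$. $\square$

**Lemma 2.3.** *Formula (1.3) holds.*

**Proof.** With $T$ and $b_k$ as in the definition of $\psi$, consider the affine functions
$$
\ell_k(r,t)=\rho_k r-\chi_k t-\sum_{l=1}^k d_l b_l,\qquad k=0,\dots,n.
$$
For $i<j$ we have $\ell_j-\ell_i=(\rho_j-\rho_i)(r-z_{ij}(t))$, where $z_{ij}(t)=\bar b_{ij}+(1-\rho_i-\rho_j)t$. Summing the identities $(\ell_l-\ell_{l-1})(r,T)=d_l(r-w_l)$ gives $z_{ij}(T)=\bar w_{ij}$.

Put $\beta_k(t)=\min_{j\ge k}\max_{i<k}z_{ij}(t)$, with $\beta_0=-\infty$ and $\beta_{n+1}=\infty$. These functions are continuous, and $\beta_k(0)=b_k$. As in Lemma 2.2, they are ordered, and the set $C_k$ where $\ell_k$ exceeds all the other $\ell_j$ has section $(\beta_k(t),\beta_{k+1}(t))$ at time $t$.

The set $C_k$ is convex and its section at time $0$ is not empty. So once its section is empty, it stays empty: curves $\beta_k$ that meet stay together. While $\beta_k$ separates $C_i$ from $C_j$, it equals $z_{ij}$ and has velocity $1-\rho_i-\rho_j$. These are the rules that define the fronts, so $\psi_k(w)=\beta_k(T)$. $\square$

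We turn to equilibrium. Fix $\rho\in[0,1]$ and write $\sigma=\sigma^\rho$, $\chi=\rho(1-\rho)$ and $v=1-2\rho$. Let $h$ be the height of $\sigma$ with $h(0)=0$. Jumps across a bond occur at mean rate $\chi$, so
$$
E\,h_t(x)=\rho x-\chi t. \tag{2.3}
$$

**Lemma 2.4.** *If $t\to\infty$ and $x/t\to v$, then $\operatorname{Var}h_t(x)=o(t)$.*

**Proof.** Let $\sigma^\bullet$ and $\sigma^\circ$ be $\sigma$ with the origin filled and emptied, respectively. Let $Q_t$ be the position of the single discrepancy between their evolutions. It jumps at rate at most $2$, so $E|Q_t|\le 2t$ and $EQ_t^2\le2t+4t^2$.

*Step 1. For all $x$ and $t$,*
$$
\operatorname{Var}h_t(x)=\chi\,E|Q_t-x|. \tag{2.4}
$$
Conditioning on $\sigma(j)$ gives $\operatorname{Cov}(\sigma_t(i),\sigma(j))=\chi P(Q_t=i-j)$. Let $\Delta_m=h_t(x+m)-h(m)$. Then
$$
\Delta_m-\Delta_0=\sum_{i=1}^m\sigma_t(x+i)-\sum_{j=1}^m\sigma(j),
$$
and each sum has variance $\chi m$. Therefore
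$$
\tfrac12\operatorname{Var}(\Delta_m-\Delta_0)=\chi m-\chi\sum_{i,j=1}^mP(Q_t-x=i-j)=\chi\,E\min\{m,|Q_t-x|\}.
$$
The variable $\Delta_m$ is the translate of $\Delta_0=h_t(x)$ by $m$. Also, $\Delta_0$ is an $L^2$ limit of functions of the arrows and uniforms in finite intervals. Hence $\operatorname{Cov}(\Delta_m,\Delta_0)\to0$, and letting $m\to\infty$ gives (2.4).

In particular, at every density, $\operatorname{Var}h_t(x)\le|x|+2t$.

*Step 2. If $0<\rho<1$, then $Q_t/t\to v$ in $L^1$.* Take $0<\delta<\rho$. Let $h'$, $g^\bullet$ and $g^\circ$ be the heights of $\sigma^{\rho-\delta}$, $\sigma^\bullet$ and $\sigma^\circ$ that vanish at $0$. On $[0,\infty)$ we have $g^\circ=g^\bullet=h$. On $(-\infty,0)$ we have $g^\circ-1=g^\bullet\le h\le h'$. Hence
$$
h\le g^\circ\le g^\bullet\vee(h'+1),
$$
and by (2.1) this persists for all times. Since $g^\circ_t(y)-g^\bullet_t(y)=\mathbf 1\{y<Q_t\}$, we obtain
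$$
Q_t>y\quad\Longrightarrow\quad h_t(y)-h'_t(y)\le1 .
$$
Take $y=\lceil(v+2\delta)t\rceil$. By (2.3), $h_t(y)-h'_t(y)$ has mean $\delta\big(y-(v+\delta)t\big)\ge\delta^2t$. By Step 1 its variance is $O(t)$. Chebyshev's inequality gives $P(Q_t>y)\to0$.

Exchanging particles with holes and reflecting space turns $Q_t$ at density $\rho$ into $-Q_t$ at density $1-\rho$. This gives the matching lower bound. So $Q_t/t\to v$ in probability, and also in $L^1$ by the second moment bound.

The lemma follows from (2.4) and Step 2, the case $\chi=0$ being trivial. $\square$

**Proof of Theorem 2.1.** The characteristic of density $\rho_k$ through $(r^*,t^*)$ starts at $u_k=r^*-(1-2\rho_k)t^*$. By (1.2),
$$
u_{k-1}=c_k-d_kt^*,\qquad u_k=c_k+d_kt^*,\qquad k=1,\dots,n.
$$
Put $y_k=[u_k/\varepsilon]$. For small $\varepsilon$ we have $m_k\le y_k\le m_{k+1}$, so Lemma 2.2 gives
$$
N_k:=h^k(y_k)-h^{k-1}(y_{k-1})=\sum_{y_{k-1}<y\le y_k}\eta_0(y).
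$$
These sums run over disjoint intervals. The $k$-th one has $d_kt^*/\varepsilon+O(1)$ terms of each of the densities $\rho_{k-1}$ and $\rho_k$. By the central limit theorem, the variables
$$
W_k=-\varepsilon^{1/2}(N_k-EN_k)/d_k
$$
converge jointly in law to $(\mathcal X_k)$.

Fix $a\in\mathbb R$ and put $z=[x_\varepsilon]+[a\varepsilon^{-1/2}]$. Since $(z-y_k)/\tau_\varepsilon\to1-2\rho_k$, Lemma 2.4 and translation invariance show that $h^k_{\tau_\varepsilon}(z)-h^k(y_k)$ has variance $o(\varepsilon^{-1})$ for each $k$. Therefore
$$
\operatorname{Var}\big(h^k_{\tau_\varepsilon}(z)-h^{k-1}_{\tau_\varepsilon}(z)-N_k\big)=o(\varepsilon^{-1}).
$$
Using $h^k(m_k)=h^{k-1}(m_k)$, (2.3) and (1.2), we also have
$$
E\big(h^k_{\tau_\varepsilon}(z)-h^{k-1}_{\tau_\varepsilon}(z)\big)=d_k\big(z-m_k-(1-\rho_{k-1}-\rho_k)\tau_\varepsilon\big)=d_k\,a\,\varepsilon^{-1/2}+O(1).
$$
Combining the last two displays and summing over $i<k\le j$ gives
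$$
\varepsilon^{1/2}\big(h^j_{\tau_\varepsilon}(z)-h^i_{\tau_\varepsilon}(z)\big)=(\rho_j-\rho_i)\big(a-\bar W_{ij}\big)+o(1), \tag{2.5}
$$
where the error tends to $0$ in $L^2$.

The left side of (2.5) is positive exactly when $\hat Z^{ij}\le a$. So, for any numbers $a_{ij}$ such that $a_{ij}$ is not an atom of $\bar{\mathcal X}_{ij}$,
$$
P\big(\hat Z^{ij}\le a_{ij}\text{ for all }i<j\big)\longrightarrow P\big(\bar{\mathcal X}_{ij}\le a_{ij}\text{ for all }i<j\big).
$$
This is the first assertion. The second follows because (2.2) and (1.3) apply the same continuous map to $(\hat Z^{ij})$ and to $(\bar{\mathcal X}_{ij})$. $\square$

The rest of this section relates (2.2) to the particles of [FFV]. It is not needed in §3.

In [FFV] the initial configurations are modified at the sites $p_j=[c_j/\varepsilon]$ by setting $\sigma^k(p_j)=\mathbf 1\{j\le k\}$. Then $X^k_t$ is the position of the $\sigma^{k-1}|\sigma^k$ discrepancy started at $p_k$. Their coalescing particles initially follow the $X^k_t$. When two neighbors, a $\sigma^i|\sigma^j$ and a $\sigma^j|\sigma^l$ discrepancy, exchange positions, the index $j$ is discarded. From then on, all labels carried by these two follow the $\sigma^i|\sigma^l$ discrepancy found at the left of the two sites.

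**Corollary 2.5** ([FFV], Theorem 2.1). *At time $\tau_\varepsilon$, after subtracting $[x_\varepsilon]$ and multiplying by $\varepsilon^{1/2}$, the vector $(X^k)$ converges in law to $(\mathcal X_k)$, and the vector of coalescing particles converges in law to $(\mathcal Y_k)$.*

**Proof.** Use the heights of the modified configurations, normalized by $h^0(0)=0$ and $h^k(p_k-1)=h^{k-1}(p_k-1)$. They differ from the previous heights by at most a constant depending on $n$. By (2.1) this remains true at all times. So (2.5) and Theorem 2.1 hold for them.

The function $h^j_t-h^i_t$ increases by one at each $\sigma^i|\sigma^j$ discrepancy, and its value at a given discrepancy does not change with time. Thus $Z^{ij}_t$ follows one such discrepancy. In particular $Z^{k-1,k}_t=X^k_t$, which proves the first claim.

For the second claim we check, by induction over the exchanges, that

1. the particle between consecutive surviving indices $i<j$ is at $Z^{ij}_t$;
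2. a discarded index is never again a value of $K_t$.

Suppose an exchange at time $t$ leaves $Z^{jl}_t=x$ and $Z^{ij}_t=x+1$. Then $h^j_t-h^i_t$ vanishes at $x-1$ and at $x$, while $h^l_t-h^j_t$ equals $0$ at $x-1$ and $1$ at $x$. So $Z^{il}_t=x$, which gives (1). Monotonicity of the differences gives $h^j_t\le h^i_t\vee(h^l_t-1)$ everywhere. This persists by (2.1), which gives (2).

The surviving particles are in increasing order. So (1) and (2) show that $K_t$ passes from $i$ to $j$ exactly at $Z^{ij}_t$, for consecutive survivors $i<j$. Hence $Y^k_t=Z^{ij}_t$ for $i<k\le j$, and the coalescing particles are the $Y^k_t$. $\square$

## §3. Proof of Theorems 1.1 and 1.2.

**Proof of Theorem 1.2.** Let $f$ depend only on the sites in $[-M,M]$, and let $\Phi$ be continuous with compact support. For $b\in[-\infty,\infty]$ put
$$
R^k_\varepsilon(b)=\varepsilon^{1/2}\sum_{x<b\varepsilon^{-1/2}}\Phi(\varepsilon^{1/2}x)\,f(\theta_{x+[x_\varepsilon]}\sigma^k_{\tau_\varepsilon}),\qquad
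R^k(b)=\nu_{\rho_k}(f)\int_{-\infty}^b\Phi(a)\,da .
$$
Since $\sigma^k_{\tau_\varepsilon}$ has law $\nu_{\rho_k}$, the variable $R^k_\varepsilon(b)$ has mean tending to $R^k(b)$ and variance $O(\varepsilon^{1/2})$. Both functions are constant to the left and to the right of the support of $\Phi$. Their increments over $[b,b']$ are at most $C(b'-b+\varepsilon^{1/2})$ in absolute value, with $C$ deterministic. Applying Chebyshev's inequality on a finite grid therefore gives
$$
\sup_b|R^k_\varepsilon(b)-R^k(b)|\to0\quad\text{in probability}.
$$

By Lemma 2.2, on $\{\hat Y^k\le\varepsilon^{1/2}x<\hat Y^{k+1}\}$ we may replace $\eta_{\tau_\varepsilon}$ by $\sigma^k_{\tau_\varepsilon}$ in the $x$-th term of $\Lambda_\varepsilon$, except for at most $2Mn$ values of $x$ in all. Hence
$$
\int\Phi\,d\Lambda_\varepsilon=\sum_{k=0}^n\big(R^k_\varepsilon(\hat Y^{k+1})-R^k_\varepsilon(\hat Y^k)\big)+O(\varepsilon^{1/2}).
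$$
By the uniform convergence and Theorem 2.1, this converges in law to
$$
\sum_{k=0}^n\big(R^k(\mathcal Y_{k+1})-R^k(\mathcal Y_k)\big)=\int\Phi\,d\Lambda.
$$
By linearity the convergence holds jointly for finitely many test functions. Tightness follows from $|\Lambda_\varepsilon|(I)\le\|f\|_\infty(|I|+1)$, valid for all intervals $I$ and $\varepsilon\le1$. $\square$

**Proof of Theorem 1.1.** It suffices to consider increasing local functions $f$, since they span all local functions. Put
$$
G_\varepsilon(x)=Ef(\theta_x\eta_{\tau_\varepsilon}),\qquad G(b)=\sum_{k=0}^n\nu_{\rho_k}(f)\,P(\mathcal Y_k\le b<\mathcal Y_{k+1}).
$$
The initial profile is nondecreasing, so $\theta_1\eta_0$ stochastically dominates $\eta_0$. The dynamics preserves order and commutes with translations, so $G_\varepsilon$ is nondecreasing.

By (1.3), each $\mathcal Y_k$ equals one of the Gaussian variables $\bar{\mathcal X}_{ij}$. These are nondegenerate unless $(n,\rho_0,\rho_1)=(1,0,1)$, in which case $\mathcal Y_1=0$. Thus $G$ is continuous at $a$.

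The variables $\int\Phi\,d\Lambda_\varepsilon$ are uniformly bounded, so Theorem 1.2 gives
$$
\varepsilon^{1/2}\sum_x\Phi(\varepsilon^{1/2}x)\,G_\varepsilon(x+[x_\varepsilon])\longrightarrow\int\Phi(b)G(b)\,db .
$$
Take $\Phi\ge0$ with integral one and support in $(a,a+\delta)$. Monotonicity yields
$$
\limsup_{\varepsilon\to0}G_\varepsilon([x_\varepsilon+a\varepsilon^{-1/2}])\le\sup_{(a,a+\delta)}G.
$$
Support in $(a-\delta,a)$ gives the corresponding lower bound for the $\liminf$. Letting $\delta\to0$ proves the theorem. $\square$

**Remark 3.1.** By (1.3), $\mathcal Y_k\le a<\mathcal Y_{k+1}$ means that $k$ is the last index maximizing the random walk $j\mapsto\sum_{l\le j}d_l(a-\mathcal X_l)$, $0\le j\le n$. The steps up to $k$ are independent of those after $k$. So the weight of $\nu_{\rho_k}$ in Theorem 1.1 factorizes as
$$
P\big(\bar{\mathcal X}_{ik}\le a\text{ for all }i<k\big)\;P\big(\bar{\mathcal X}_{kj}>a\text{ for all }j>k\big).
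$$

**Remark 3.2.** If the process is observed at time $\tau_\varepsilon+s\varepsilon^{-1/2}$, only the mean in (2.5) changes. All the results then hold with $\mathcal X_k$ replaced by $\mathcal X_k+s(1-\rho_{k-1}-\rho_k)$.

**Remark 3.3.** The first identity in (2.1) requires total asymmetry, which is also the hypothesis of the theorems of [FFV]. We make no claim about the partially asymmetric case, which [FFV] discuss in a closing remark.
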